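\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\KL}{\mathbf{D}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Prophet Inequalities for Subadditive Bidders\\ Lose a Factor of Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online welfare maximization for subadditive bidders whose valuations are drawn independently from known distributions. The optimal competitive ratio against the offline optimum is at most $4$~\cite{KMRS26}. The strongest lower bound announced so far is about $2.2512$~\cite{CZ26}. We show:
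\begin{itemize}
    \item For every $\eps>0$, no online algorithm is $(3-\eps)$-competitive. This holds for randomized algorithms with unlimited computation that know the arrival order.
    \item The reason is structural. The offline $2$-approximation~\cite{Fei09} covers each bidder's target bundle by what she receives in two coupled executions. An online algorithm facing unpredictable targets can do this for only a vanishing fraction of the bidders.
\end{itemize}
The hard instance hides a common partition among the bidders, as in the communication lower bounds of Qiu, Weinberg, and Zhang~\cite{QWZ25}. They reach a factor of $3$ by adding single-minded bidders. In the online setting, subadditive bidders alone suffice.
\end{abstract}

\section{Introduction}

In an online combinatorial auction, a seller holds a set of items $M$, and bidders $1,\dots,n$ arrive in order. Bidder $i$ draws a monotone valuation $v_i:2^M\to\mathbb{R}_+$ from a known distribution, independently of the others. On seeing $v_i$, the seller irrevocably gives her a bundle $A_i$ of unsold items. An algorithm is \emph{$\alpha$-competitive} if its expected welfare $\E[\sum_i v_i(A_i)]$ is at least $\E[\OPT]/\alpha$, where $\OPT$ is the welfare of a \emph{prophet} who sees all valuations in advance. The seller faces two difficulties:
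\begin{enumerate}[topsep=4pt]
    \item An item may have to be sold before the bidder who values it most arrives.
    \item The value of a bundle may depend on exactly which items are missing from it, so guarantees for individual items need not add up.
\end{enumerate}

For XOS valuations only the first difficulty is present, and the optimal ratio is $2$, as it is for a single item~\cite{KS78,FGL15}. For offline subadditive valuations only the second is present, and the optimal ratio with polynomial communication is again $2$~\cite{Fei09,DNS10}.

Online subadditive bidders present both. Correa and Cristi~\cite{CC23} obtained the first constant ratio, $6+\eps$. Kroll, MacRury, Reiffenh\"auser, and Sundaram~\cite{KMRS26} improved it to $4$, and they single out the optimal ratio as the main open question. Lower bounds have stayed close to $2$. Cristi and Zhang~\cite{CZ26} showed that $2$ is not achievable, and announce a bound of about $1/0.444211\approx2.2512$ (see~\cite[Remark~1.3]{KMRS26}). A simple construction in~\cite{KMRS26} gives about $2.17$.

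\subsection{A Factor of Three with Only Subadditive Bidders}

Qiu, Weinberg, and Zhang~\cite{QWZ25} show that the offline ratio with polynomial communication rises from $2$ to $3$ when single-minded bidders join the subadditive ones. In their instances, every subadditive bidder holds a long list of options. One option common to all the lists satisfies everyone, but no efficient protocol can find it, and the valuations are built to make missing it as costly as possible.

An online algorithm cannot find a common option either, because it has not seen the later lists. We show that missing it can cost a factor of $3$ even though no bidder has complementarities.

\begin{theorem}\label{thm:main}
For every $\eps>0$, there is an instance with independent, finitely supported, monotone subadditive valuations and a fixed, known arrival order on which every online algorithm has expected welfare at most $(1/3+\eps)\E[\OPT]$.
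\end{theorem}

The optimal ratio therefore lies in $[3,4]$. The lower bound also applies to sequential posted-price mechanisms and to the stronger ex-ante LP benchmark. We do not close the remaining gap, and our proof does not cover identical distributions or random order. The number of bidders in our instance is a tower of exponentials of height polynomial in $1/\eps$.

\subsection{Technical Highlights}

\paragraph{The Hard Instance.}
Take many independent partitions of the items into $n$ parts. Bidder $i$ draws a sparse random list of partitions, and her targets are the $i$th parts of those partitions. In the ``one-two'' valuations of~\cite{QWZ25}, a whole target is worth $1$ and anything less is worth at most $1/2$, after scaling. Subadditivity does not allow the $1/2$ to be lowered uniformly, because two pieces can cover a target.

We lower it to $1/3$ and add a \emph{bonus}. Whenever two proper pieces cover a target, their bonuses must sum to at least $1/3$. Covers by three or more pieces need no bonus. By the minimax theorem, the bonuses can be placed where online algorithms rarely collect them, unless some algorithm's executions can often be \emph{paired} so that a bidder's two pieces cover her target.

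\paragraph{Why Pairs Are Rare.}
Offline, such pairings exist~\cite{Fei09}. Online, they let us propagate information about an item. If the item is sold early in one execution, then a later bidder who wants it cannot get it. She must get it in her paired execution, which excludes the later bidders there, and so on.

Suppose that two such lines of reasoning reach the same execution, at different bidders. If both bidders want the item, one of the lines must fail. The earlier bidder's allocation cannot depend on the later bidder's target, so it is the later line that fails. We follow that failure backwards to obtain a line twice as long. We call this step a \emph{reflection}.

Each reflection exhibits new targets that strongly influence the original sale. A variance bound allows only $O(n)$ such targets. The main work is to show that the contributions of successive reflections do not shrink fast enough to fit in this budget. We do so with an entropy argument at a suitably chosen scale.

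\subsection{Related Work}

D\"utting, Kesselheim, and Lucier~\cite{DKL20} gave an $O(\log\log|M|)$ ratio using item prices. MacRury et al.~\cite{MNP26} made the ratio of~\cite{CC23} efficient, and they describe Feige's rounding as a covering by two identically distributed sets. Chawla and Dang~\cite{CD26} obtain a constant ratio from a single sample.

The closest lower bounds are those of~\cite{CZ26,KMRS26}. Their written constructions use XOS or additive bidders followed by one subadditive bidder defined by a covering problem. Ours gives every bidder such a valuation and uses the arrival order among all of them.

We take the outer construction from the strong inapproximability instance of~\cite{QWZ25}. Hidden common partitions go back to~\cite{Nis02,DNS10}. They were used for prophet inequalities by Esfandiari and Hajiaghayi~\cite{EH26} and in~\cite{KMRS26}, where one-two valuations give a lower bound of $2$ for identical distributions. Our use of conditionally independent copies with entropy bounds resembles work on Sidorenko's conjecture~\cite{Sze14}, and our choice of scale is the pigeonhole step familiar from strong regularity~\cite{AFKS00}. The new ingredient is the impossibility of online pairings, Theorem~\ref{thm:pairs}.

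\section{Preliminaries}

\paragraph{Valuations.}
All valuations are monotone and satisfy $v(\emptyset)=0$. A valuation is \emph{subadditive} if $v(A\cup A')\le v(A)+v(A')$ for all bundles $A,A'$.

\paragraph{Items and Labels.}
The item set is $M\coloneqq[n]^z$. A \emph{label} is a pair $\lambda=(\ell,i)$ with \emph{index} $\ell\in[z]$ and \emph{time} $t(\lambda)\coloneqq i\in[n]$. Its \emph{target} is
\[
    S_\lambda\coloneqq\{y\in M:y_\ell=i\}.
\]
For each index $\ell$, the targets $S_{(\ell,1)},\dots,S_{(\ell,n)}$ partition $M$. A set of labels is \emph{consistent} if its indices are distinct, and it \emph{avoids} the indices that it does not use. We write $O+\lambda$ for $O\cup\{\lambda\}$.

\paragraph{Runs and Pairings.}
A run records which target each bidder pursues and how much of it she gets.

\begin{definition}[Run]
A \emph{run} is a sequence $((\ell_i,T_i))_{i\in[n]}$ in which the sets $T_i\subseteq S_{(\ell_i,i)}$ are pairwise disjoint.
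\end{definition}

\begin{definition}[Diffuse]
A distribution on runs is \emph{$\kappa$-diffuse} if, conditioned on any first $i-1$ entries, $\ell_i$ takes each value with probability at most $\kappa$. A \emph{$\kappa$-diffuse family} is a finite list of runs whose uniform distribution is $\kappa$-diffuse. Repeated runs in the list are treated as distinct.
\end{definition}

A \emph{slot} of a family is a pair $x=(C,i)$ of a run and a time. We write $C(x)$ for its run, $t(x)$ for its time, $\ell(x)$ for its index $\ell_i$, $\lambda(x)$ for its label $(\ell_i,i)$, and $T(x)$ for its set $T_i$.

\begin{definition}[Pairing]
Slots $x,x'$ are \emph{complementary} if they have the same label $\lambda$ and $T(x)\cup T(x')=S_\lambda$. A \emph{pairing} is an involution $x\mapsto\bar x$ on a subset of the slots such that $x$ and $\bar x$ are always complementary. Fixed points are allowed. We call $\bar x$ the \emph{partner} of $x$.
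\end{definition}

\paragraph{Information Theory.}
Logarithms are natural, and $\KL(\cdot\Vert\cdot)$ is KL divergence.

\begin{fact}\label{fact:KL}
Applying the same map to $\Pi$ and $\Pi_0$ does not increase $\KL(\Pi\Vert\Pi_0)$. If $\Pi_\calE$ is $\Pi$ conditioned on an event $\calE$, then
$\KL(\Pi_\calE\Vert\Pi_0)\le(\KL(\Pi\Vert\Pi_0)+\log2)/\Pi(\calE)$.
\end{fact}

The first statement is the data processing inequality. The second follows by splitting the divergence over $\calE$ and its complement.

\section{Hardness of Online Allocation}

We derive Theorem~\ref{thm:main} from the following result, which is proved in Section~\ref{sec:pairs}.

\begin{theorem}\label{thm:pairs}
For every $\eps\in(0,1)$, there are $n$ and $\kappa>0$ such that the following holds for all $z$. In any $\kappa$-diffuse family of $R$ runs, every pairing has fewer than $\eps nR$ paired slots.
\end{theorem}

Fix $\eps$ and take $n,\kappa$ from this theorem. By decreasing $\kappa$, we may assume that it is rational and less than $1$. Choose $z\ge1/\kappa$ so large that
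\begin{equation}\label{eq:z}
    (1-\kappa/2)^z\le\kappa/2
    \qquad\text{and}\qquad
    (1-(\kappa/2)^n)^z\le\eps.
\end{equation}

\begin{definition}[Bonus]
A \emph{bonus} $g$ assigns to each label $\lambda$ a monotone function $g_\lambda:2^{S_\lambda}\to[0,1]$ such that $g_\lambda(T)+g_\lambda(T')\ge1$ whenever $T\cup T'=S_\lambda$.
\end{definition}

\begin{lemma}\label{lem:bonus}
There is a bonus $g$ such that $\E[\sum_i g_{(\ell_i,i)}(T_i)]\le\eps n$ under every $\kappa$-diffuse distribution.
\end{lemma}
\begin{proof}
The bonuses form a nonempty polytope $\calG$. The $\kappa$-diffuse distributions form a nonempty rational polytope, and the expectation is bilinear. By the minimax theorem, it suffices to find a suitable $g\in\calG$ for each distribution separately. By continuity, it suffices to treat rational distributions. Each of these is uniform on a $\kappa$-diffuse family, say of $R$ runs.

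Take a maximal pairing of this family. Set $g_\lambda(T)=0$ if $T\subseteq T(x)$ for some unpaired slot $x$ with label $\lambda$, and set $g_\lambda(T)=1$ otherwise. This function is monotone. If $T\cup T'=S_\lambda$ and $g_\lambda(T)=g_\lambda(T')=0$, then two unpaired slots, possibly equal, are complementary. This contradicts maximality, so $g\in\calG$. Only paired slots contribute to the expectation, which is therefore less than $\eps n$ by Theorem~\ref{thm:pairs}.
\end{proof}

With this bonus, the hard instance is as follows.
\begin{itemize}[topsep=4pt]
    \item For each label $\lambda$ and bundle $A\subseteq M$, let
    \[
        h_\lambda(A)\coloneqq
        \begin{cases}
            0 & \text{if }A\cap S_\lambda=\emptyset,\\
            1 & \text{if }A\supseteq S_\lambda,\\
            (1+g_\lambda(A\cap S_\lambda))/3 & \text{otherwise.}
        \end{cases}
    \]
    \item Bidder $i$ draws a list $X_i\subseteq[z]$ containing each index independently with probability $\kappa/2$.
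    \item Her valuation is $v_i(A)\coloneqq\max_{\ell\in X_i}h_{(\ell,i)}(A)$, or zero if $X_i=\emptyset$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $h_\lambda$ is monotone. The inequality $h_\lambda(A\cup A')\le h_\lambda(A)+h_\lambda(A')$ is immediate if either bundle misses or contains $S_\lambda$. Otherwise, the right side is at least $2/3$, and it is at least $1$ when $A\cup A'\supseteq S_\lambda$. So $h_\lambda$ is subadditive. Both properties pass to the maximum $v_i$.

By~\eqref{eq:z}, some index $\ell$ lies in all the lists with probability at least $1-\eps$. Giving $S_{(\ell,i)}$ to each bidder $i$ then yields welfare $n$. Hence $\E[\OPT]\ge(1-\eps)n$.

Now let an online algorithm allocate $A_1,\dots,A_n$. Let $\ell_i$ be the least index attaining the maximum in $v_i(A_i)$, or $1$ if $X_i=\emptyset$. Put $T_i\coloneqq A_i\cap S_{(\ell_i,i)}$. This defines a random run whose first $i-1$ entries are independent of $X_i$. The event $\ell_i=\ell$ requires $\ell\in X_i$ or $X_i=\emptyset$, so the run is $\kappa$-diffuse by~\eqref{eq:z}.

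Every bonus satisfies $g_\lambda(S_\lambda)\ge1/2$. Thus $v_i(A_i)\le1/3+2g_{(\ell_i,i)}(T_i)$ in all cases, and Lemma~\ref{lem:bonus} bounds the expected welfare by $(1/3+2\eps)n$. Rescaling $\eps$ completes the proof.
\end{proof}

\begin{remark}
The analysis is tight for this instance, since one item from a target is already worth $1/3$. A lower bound above $3$ would also have to rule out covers by three executions.
\end{remark}

\section{Impossibility of Online Pairings}\label{sec:pairs}

In this section, we prove Theorem~\ref{thm:pairs}. Suppose that a $\kappa$-diffuse family of $R$ runs has at least $\eps nR$ paired slots. The proof has the following steps.
\begin{enumerate}[topsep=4pt]
    \item We fix some coordinates of a random item so that, in many runs, an early slot is likely to receive the item. Only $9n$ labels can substantially lower this probability.
    \item Starting from such a run, we build a chain of reflections. Each reflection uses up some of those labels, and no label is used twice.
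    \item We choose the chain at random and track how concentrated its endpoint is. An entropy inequality shows that few reflections can use a small number of labels.
    \item A long enough chain then uses more than $9n$ labels, a contradiction.
\end{enumerate}

\subsection{Restrictions and Influences}

The following consequence of the Efron--Stein decomposition is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:influence}
Let $Z$ be a finite set of indices, let $T\subseteq[n]^Z$, and let $y\in[n]^Z$ be uniform. For a consistent set $O\subseteq Z\times[n]$, let $p(O)\coloneqq\Pr[y\in T\mid y_\ell=i\text{ for all }(\ell,i)\in O]$.
\begin{enumerate}[label=(\alph*),topsep=4pt]
    \item At most $9n$ labels $\lambda$ satisfy $|p(\{\lambda\})-p(\emptyset)|\ge1/6$.
    \item For all $L$ and $\xi>0$, there is $H=H(n,L,\xi)$, independent of $Z$ and $T$, such that all but at most $H$ indices $\ell$ have the following property. For every $i$ and every consistent $O$ avoiding $\ell$ with $|O|\le L$, we have $|p(O+(\ell,i))-p(O)|\le\xi$.
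\end{enumerate}
\end{lemma}

A \emph{restriction} $\rho$ is a consistent set of labels. A label is \emph{open} if it belongs to $\rho$, and \emph{free} if $\rho$ avoids its index. A slot is open or free according to its label. A \emph{condition} is a consistent set of free labels.

For an open or free slot $x$ and a condition $O$ avoiding $\ell(x)$, define
\[
    f_x(O)\coloneqq\Pr_{y\in M}\bigl[y\in T(x)\bigm| y\in S_\lambda\text{ for all }\lambda\in\rho\cup O\cup\{\lambda(x)\}\bigr],
\]
where $y$ is uniform. We abbreviate $f_x(\{w\})$ to $f_x(w)$. If $x$ is paired, then complementarity gives
\begin{equation}\label{eq:cover}
    f_x(O)+f_{\bar x}(O)\ge1.
\end{equation}

\begin{definition}[Clean]
Fix $\rho$, $L$, and $\xi$. A run is \emph{clean} if its indices are distinct and
\[
    |f_x(O+\lambda(x'))-f_x(O)|\le\xi
\]
whenever $x$ is an open or free slot of the run, $x'$ is a later free slot, and $O$ is a condition of size at most $L$ avoiding $\ell(x)$ and $\ell(x')$.
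\end{definition}

In words, the set received in one slot is insensitive to the targets of later slots. This is how the online constraint enters the proof.

\begin{lemma}\label{lem:clean}
At most $n^2\kappa R$ runs repeat an index. For every $\rho$, at most $n^2(H+1)\kappa R$ runs are not clean.
\end{lemma}
\begin{proof}
Fix $i<i'$. By diffuseness, $\ell_{i'}=\ell_i$ with probability at most $\kappa$. Given $\rho$, the entry $(\ell_i,T_i)$ determines the at most $H$ exceptional indices of Lemma~\ref{lem:influence}(b) for its slot. The index $\ell_{i'}$ is among them with probability at most $H\kappa$. Now sum over $i<i'$.
\end{proof}

Let $x,x',O$ be as in the definition, in a clean run. The sets $T(x)$ and $T(x')$ are disjoint. Conditioning on $\rho\cup O\cup\{\lambda(x),\lambda(x')\}$, and then removing $\lambda(x')$ from the first term, gives
\begin{align}
    f_x(O)+f_{x'}(O)&\le1+\xi &&\text{if $x$ is open,}\label{eq:open}\\
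    f_x(O)+f_{x'}(O+\lambda(x))&\le1+\xi &&\text{if $x$ is free.}\label{eq:free}
\end{align}

\subsection{Anchors and Seeds}

\begin{definition}[Anchor, Seed]
An \emph{anchor} is an open slot $d$ with $f_d(\emptyset)\ge2/3$. A \emph{seed} is a free paired slot $a$ such that $C(a)$ has an anchor earlier than $a$, and both $C(a)$ and $C(\bar a)$ are clean.
\end{definition}

The values $f_x(\emptyset)$ of the open slots of a run sum to at most $1$, so a run has at most one anchor. For a run $C$ with anchor $d$, let
\[
    J(C)\coloneqq\{w: w\text{ is a free label and }f_d(w)\le1/2\}.
\]
For other runs, let $J(C)\coloneqq\emptyset$. Lemma~\ref{lem:influence}(a) gives
\begin{equation}\label{eq:budget}
    |J(C)|\le9n.
\end{equation}

\begin{lemma}\label{lem:seeds}
There is $\gamma=\gamma(\eps)\in(0,1)$ with the following property. If $n$ is large enough in terms of $\eps$, and $\kappa$ is small enough in terms of $\eps,n,L,\xi$, then some restriction has at least $2\gamma nR$ seeds.
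\end{lemma}
\begin{proof}
Let $b\coloneqq\lfloor\eps n/4\rfloor$. Call the last $b$ paired slots of each run \emph{late} (all of them, if there are fewer), and call the other paired slots \emph{early}. At least $3\eps nR/4$ slots have an early partner. Hence at least $\eps R/4$ runs contain at least $\eps n/2$ such slots. Call these runs \emph{rich}.

Draw $\rho$ by treating the indices independently. With probability $1/2$ an index is omitted, and otherwise it is given a uniformly random time. In a run with distinct indices, the slots are then independently open with probability $1/(2n)$ and free with probability $1/2$.

Let $p\coloneqq\frac12\Pr[\mathrm{Poisson}(\eps/4)\ge3]$. For large $n$, a rich run with distinct indices has three open slots with early partners with probability at least $p$. One of the three has $f_x(\emptyset)\le1/3$, so its partner is an early anchor by~\eqref{eq:cover}. Distinct rich runs yield distinct anchors, which lie in distinct runs. So in expectation, at least $p(\eps/4-n^2\kappa)R$ runs have an early anchor.

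By Chebyshev's inequality, the expected number of runs that have $b$ late slots, fewer than $b/3$ of them free, is at most $(9/b+n^2\kappa)R$. Take $n$ large and $\kappa$ small. Then for some $\rho$, at least $p\eps R/5$ runs have an anchor followed by at least $b/3\ge\eps n/15$ free paired slots.

This gives at least $p\eps^2nR/75$ candidates. By Lemma~\ref{lem:clean}, at most $2n^3(H+1)\kappa R$ of them lie in an unclean run or have a partner in one. So $\gamma\coloneqq p\eps^2/200$ works for small $\kappa$.
\end{proof}

From now on, $\rho$ is such a restriction.

\subsection{Links and Reflections}

In this subsection, $K$ is an integer with $L\ge K+2$ and $\xi\le2^{-K}/200$. A link will record that whatever the seed $a$ does not get is forced onto a slot $x$, once we condition on at most one extra label.

\begin{definition}[Link]
For $0\le k\le K+1$, a \emph{$k$-link} is a tuple $\sigma=(a,x,W,F)$ with the following properties.
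\begin{enumerate}[label=(\roman*),topsep=4pt]
    \item The slot $a$ is a seed. If $k=0$, then $x=\bar a$ and $W=\emptyset$. If $k\ge1$, then $x$ is a seed and $W=\{w\}$, where the \emph{key} $w$ is a free label whose index is not $\ell(x)$.
    \item The set $F$ has at most $2^k$ indices, including those of $a$, $x$, and $W$.
    \item For every condition $O$ avoiding $F$ with $|O|\le K+2-k$,
    \[
        f_a(O)+f_x(O\cup W)\ge1-(2^k-1)\xi.
    \]
    \item If $k$ is odd, then $t(a)=t(w)<t(x)$. If $k$ is even, then $t(a)=t(x)$, and also $t(x)<t(w)$ when $k\ge2$.
\end{enumerate}
The \emph{class} of $\sigma$ is $(C(x),W)$. We write $\varphi_\sigma(O)\coloneqq f_x(O\cup W)$.
\end{definition}

By~\eqref{eq:cover}, $(a,\bar a,\emptyset,\{\ell(a)\})$ is a $0$-link for every seed $a$. In every link, the run $C(x)$ is clean.

\begin{lemma}\label{lem:key}
In a $k$-link with $k\ge1$, we have $f_x(w)\ge3/5$ and $w\in J(C(x))$.
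\end{lemma}
\begin{proof}
Applying~\eqref{eq:open} to the anchor of $C(a)$ gives $f_a(\emptyset)\le1/3+\xi$. By~(iii), $f_x(w)\ge2/3-2^k\xi\ge2/3-0.01$. Applying~\eqref{eq:open} to the anchor $d$ of $C(x)$ now gives $f_d(w)\le1/3+0.01+\xi\le1/2$.
\end{proof}

\begin{lemma}[Reflection]\label{lem:reflect}
Let $k\le K$, and let $\sigma=(a,x,W,F)$ and $\sigma'=(a',x',W,F')$ be $k$-links of the same class. Suppose that $t(x)\le t(x')$ and $\ell(x)\notin F'$. Then
\[
    \sigma*\sigma'\coloneqq(a,\,a',\,\{\lambda(x)\},\,F\cup F')
\]
is a $(k+1)$-link. Moreover, every condition $O$ avoiding $F\cup F'$ with $|O|\le K+1-k$ satisfies
\begin{equation}\label{eq:monotone}
    \varphi_{\sigma*\sigma'}(O)\ge\varphi_\sigma(O)-2^k\xi.
\end{equation}
\end{lemma}
\begin{proof}
Since $\ell(x')\in F'$, the slot $x$ is strictly earlier than $x'$. The set $O+\lambda(x)$ is a condition avoiding $F'$. Property~(iii) of $\sigma'$ and then~\eqref{eq:free} give
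\begin{align*}
    f_{a'}(O+\lambda(x))
    &\ge1-(2^k-1)\xi-f_{x'}((O\cup W)+\lambda(x))\\
    &\ge f_x(O\cup W)-2^k\xi.
\end{align*}
This is~\eqref{eq:monotone}. Combining it with property~(iii) of $\sigma$ proves~(iii) for $\sigma*\sigma'$. Property~(i) holds because $\ell(a')\in F'$ and $\ell(x)\notin F'$, and~(ii) is immediate.

For~(iv), if $k$ is even, then $t(a)=t(x)<t(x')=t(a')$. If $k$ is odd, then $t(a)=t(w)=t(a')<t(x)$. These are the required relations, since the new key has time $t(x)$.
\end{proof}

Note that the old key disappears in a reflection. A link has only one key, however many reflections produced it.

For a run $C$ and a free label $w$, let $G(C,w)$ be the set of free slots $u$ of $C$ such that $t(u)<t(w)$, the index of $w$ is not $\ell(u)$, and $f_u(w)\ge3/5$. By~(iv) and Lemma~\ref{lem:key},
\begin{equation}\label{eq:even}
    x\in G(C(x),w)\qquad\text{in every $k$-link with $k\ge2$ even.}
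\end{equation}

\begin{definition}[Chain]
A \emph{chain} is a sequence $\sigma_0,\dots,\sigma_{K+1}$ in which $\sigma_k=(a,x_k,W_k,F_k)$ is a $k$-link and $\sigma_{k+1}=\sigma_k*\sigma'_k$ for some $\sigma'_k$ as in Lemma~\ref{lem:reflect}.
\end{definition}

\begin{proposition}\label{prop:chain}
Fix a chain with keys $w_1,\dots,w_{K+1}$. For $k\in[K]$, let
\[
    V_k\coloneqq\{\lambda(u):u\in G(C(x_k),w_k),\ t(u)<t(x_k),\ \ell(u)\notin F_{K+1}\}.
\]
Then $V_1,\dots,V_K$ are pairwise disjoint subsets of $J(C(a))$.
\end{proposition}
\begin{proof}
Let $v=\lambda(u)\in V_k$. We show that $\varphi_{\sigma_j}(v)$ jumps from low to high between $j=k$ and $j=k+1$. Write $x=x_k$, $w=w_k$, and $\sigma'_k=(a',x',\{w\},F')$. The slots $u,x,x'$ occur in this order in one clean run.

Applying~\eqref{eq:free} to $u$ and $x$ gives
\[
    \varphi_{\sigma_k}(v)=f_x(\{w,v\})\le1+\xi-f_u(w)\le2/5+\xi.
\]
Since the run is clean, $f_u(\{w,\lambda(x)\})\ge3/5-\xi$. Applying~\eqref{eq:free} to $u$ and $x'$ therefore gives $f_{x'}(\{w,\lambda(x),v\})\le2/5+2\xi$. By property~(iii) of $\sigma'_k$ with $O=\{\lambda(x),v\}$,
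\[
    \varphi_{\sigma_{k+1}}(v)=f_{a'}(\{\lambda(x),v\})\ge3/5-(2^k+1)\xi.
\]

By~\eqref{eq:monotone}, the decreases of $\varphi_{\sigma_j}(v)$ along the whole chain total at most $2^{K+1}\xi\le0.01$. Thus $\varphi_{\sigma_j}(v)\le0.42$ for all $j\le k$, and $\varphi_{\sigma_j}(v)\ge0.58$ for all $j>k$. So $v$ determines $k$, which proves disjointness.

Finally, $f_{\bar a}(v)=\varphi_{\sigma_0}(v)\le0.42$, so $f_a(v)\ge0.58$ by~\eqref{eq:cover}. By~\eqref{eq:open}, the anchor $d$ of $C(a)$ has $f_d(v)\le0.42+\xi\le1/2$. Hence $v\in J(C(a))$.
\end{proof}

\subsection{Choosing a Scale}

We now fix the parameters. With $\gamma$ from Lemma~\ref{lem:seeds}, let
\[
    c\coloneqq2+\log(36/\gamma^2),\qquad\Lambda\coloneqq\lceil e^{9c}\rceil,\qquad r_1\coloneqq1.
\]
For $j\in[\Lambda]$, let
\[
    K_j\coloneqq160\,r_j,\qquad r_{j+1}\coloneqq2r_j\bigl\lceil e^{4(K_j+1)c}\bigr\rceil.
\]
Set $L\coloneqq K_\Lambda+2$ and $\xi\coloneqq2^{-K_\Lambda}/200$. All these numbers depend only on $\eps$. Let $n$ be a large multiple of $r_{\Lambda+1}$, and take $\kappa$ as in Lemma~\ref{lem:seeds}. Below, $o(1)$ denotes a quantity that tends to zero as $n\to\infty$, uniformly over $z$, the family, and the pairing.

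Consider the pairs $(C,w)$ with $w\in J(C)$. By~\eqref{eq:budget}, there are at most $9nR$ of them. So for some $j\in[\Lambda]$, at most $9nR/\Lambda$ of them satisfy
\[
    2n/r_{j+1}<|G(C,w)|\le2n/r_j.
\]
Fix this $j$ and call these pairs \emph{medium}. Call the pairs below this range \emph{light}, and those above it \emph{heavy}. By Lemma~\ref{lem:key}, the class of every link with a key is of one of these three kinds. Put
\[
    r\coloneqq r_j,\qquad K\coloneqq K_j=160r,\qquad s\coloneqq n/r.
\]
Give medium pairs weight $\omega(C,w)\coloneqq\Lambda$, and give light and heavy pairs weight $1$. The total weight is at most $18nR$.

\begin{lemma}\label{lem:block}
There is an interval $I\subseteq[n]$ of length $s$ such that at least $\gamma sR$ seeds have their time in $I$, and the pairs $(C,w)$ with $t(w)\in I$ have total weight at most $18sR/\gamma$.
\end{lemma}
\begin{proof}
Split $[n]$ into $r$ intervals of length $s$. There are at least $2\gamma nR$ seeds, and each interval has at most $sR$ of them. So at least $\gamma r$ intervals have at least $\gamma sR$ seeds. One of these has weight at most $18nR/(\gamma r)$.
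\end{proof}

\subsection{Entropy of a Random Chain}

Generate a chain as follows.
\begin{enumerate}[topsep=4pt]
    \item Choose a uniformly random seed $a$ with $t(a)\in I$, and let $\sigma_0\coloneqq(a,\bar a,\emptyset,\{\ell(a)\})$.
    \item For $k=0,\dots,K$, perform the following step. Let $Q_k$ be the law of $\sigma_k=(a,x,W,F)$, given that no earlier step failed. Draw $\sigma'=(a',x',W,F')$ from $Q_k$, conditioned on having the class of $\sigma_k$ and on $t(x')\ge t(x)$. The step \emph{fails} if $\ell(x)\in F'$. Otherwise, set $\sigma_{k+1}\coloneqq\sigma_k*\sigma'$.
\end{enumerate}
By induction, all slots and keys in these links have their times in $I$.

Given a class, let $q(t)$ be the conditional probability under $Q_k$ that $t(x)=t$. Define
\[
    B_k\coloneqq\E_{Q_k}\bigl[\log(s\,q(t(x)))\bigr].
\]
This is the average, over classes, of the divergence of $q$ from the uniform distribution on $I$. In particular, $B_k\ge0$. For $k\ge1$, let $p_k$ be the probability under $Q_k$ that the class is medium.

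The next proposition says that a reflection increases $B_k$ by at most a constant. Reaching a medium class uses up much more than this, because medium classes are rare.

\begin{proposition}\label{prop:entropy}
For large $n$, we have $B_0\le c$. For each $0\le k\le K$, step $k$ fails with probability $o(1)$, and
\[
    B_{k+1}\le B_k+c-p_{k+1}\log\Lambda.
\]
\end{proposition}
\begin{proof}
Let $n_C$ be the number of seeds with time in $I$ whose partner lies in the run $C$. Under $Q_0$, the class $(C,\emptyset)$ has probability at most $n_C/(\gamma sR)$, and its distribution $q$ is uniform on $n_C$ times. By Jensen's inequality,
\[
    B_0\le\log\E[s/n_C]\le\log(1/\gamma)\le c.
\]

We continue by induction on $k$. We may assume that $B_k\le(K+1)c$, and that the earlier steps all succeed with probability at least $1/2$. The first entry of a link never changes along the chain, so its marginal under $Q_k$ satisfies
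\begin{equation}\label{eq:marginal}
    Q_k(a)\le\frac{2}{\gamma sR}\qquad\text{for every seed }a.
\end{equation}

Let $\Pi$ be the law of $(\sigma',t(x))$ in step $k$. Take $q$ in the class of $\sigma'$, and let $\bar q(t)\coloneqq\sum_{t'\ge t}q(t')$. On the support of $\Pi$,
\begin{equation}\label{eq:Pi}
    \Pi(\sigma',t)=Q_k(\sigma')\,\frac{q(t)}{\bar q(t)}.
\end{equation}
Given the class, $t$ has law $q$. Hence $\Pr[\bar q(t)\le\beta]\le\beta$ for every $\beta>0$, which implies $\E[\log(1/\bar q(t))]\le1$.

\medskip\noindent\emph{Failure is rare.}
Let $\beta\coloneqq s^{-1/4}$. Since $\theta\log(1/\theta)\le1$ for $\theta\in(0,1]$, the negative values of $\log(sq(t))$ contribute at least $-1$ to $B_k$. Thus $\Pr[q(t)>\beta^2]\le(B_k+1)/\log(s\beta^2)$.

For fixed $\sigma'$, at most $|F'|\le2^K$ times $t$ cause failure, because the run $C(x')$ has distinct indices. By~\eqref{eq:Pi}, each such time with $q(t)\le\beta^2$ and $\bar q(t)>\beta$ has $\Pi(\sigma',t)\le\beta Q_k(\sigma')$. So the failure probability is at most
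\[
    \beta+\frac{B_k+1}{\log(s\beta^2)}+2^K\beta=o(1).
\]

\medskip\noindent\emph{The new link is spread out.}
Define $\Pi_0(\sigma',t)\coloneqq Q_k(\sigma')/s$ for $t\in I$. By~\eqref{eq:Pi},
\[
    \KL(\Pi\Vert\Pi_0)=B_k+\E[\log(1/\bar q(t))]\le B_k+1.
\]
The event $\calE$ that the step succeeds is determined by $(\sigma',t)$. By Fact~\ref{fact:KL}, $\KL(\Pi_\calE\Vert\Pi_0)\le B_k+2$ for large $n$.

Map $(\sigma',t)$ to the pair consisting of $a'$ and the label of the slot $(C(x'),t)$. The image of $\Pi_\calE$ is the law of $(x,w)$ under $Q_{k+1}$. A label determines its time, so by~\eqref{eq:marginal} the image of $\Pi_0$ gives each pair probability at most $2/(\gamma s^2R)$. By data processing,
\[
    \E_{Q_{k+1}}\bigl[\log(s^2R\cdot Q_{k+1}(x,w))\bigr]\le B_k+2+\log(2/\gamma).
\]
Factor $Q_{k+1}(x,w)$ into the probability $Q_{k+1}(C,w)$ of the class and the conditional probability of $t(x)$. This gives
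\begin{equation}\label{eq:split}
    \E_{Q_{k+1}}\bigl[\log(sR\cdot Q_{k+1}(C,w))\bigr]+B_{k+1}\le B_k+2+\log(2/\gamma).
\end{equation}

\medskip\noindent\emph{Medium classes are expensive.}
Every class under $Q_{k+1}$ has $w\in J(C)$ and $t(w)\in I$. By Jensen's inequality and Lemma~\ref{lem:block},
\[
    \E_{Q_{k+1}}\left[\log\frac{\omega(C,w)}{Q_{k+1}(C,w)}\right]\le\log\frac{18sR}{\gamma}.
\]
So the first term of~\eqref{eq:split} is at least $p_{k+1}\log\Lambda-\log(18/\gamma)$. The claim follows from the definition of $c$.
\end{proof}

\subsection{Wrapping Up}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Suppose that at least $\eps nR$ slots are paired, and construct the random chain above. We examine the $80r$ even values of $k$ in $[2,K]$.

We first bound the probability of a light class. By~\eqref{eq:even}, the distribution $q$ of such a class is supported on at most $2n/r_{j+1}$ times. Its divergence from the uniform distribution on $I$ is therefore at least $\log(r_{j+1}/(2r))\ge4(K+1)c$. Proposition~\ref{prop:entropy} gives $B_k\le(K+1)c$, so
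\[
    Q_k[\text{light}]\le1/4.
\]

Next, consider a complete chain in which the class $(C,w)$ of $\sigma_k$ is heavy. The set $G(C,w)$ has more than $2s$ slots, all earlier than $t(w)\in I$. More than $s$ of them precede $I$, and hence precede $x_k$. Their indices are distinct, so $|V_k|\ge s-2^{K+1}\ge s/2$ for large $n$. By Proposition~\ref{prop:chain} and~\eqref{eq:budget}, this happens for at most $9n/(s/2)=18r$ values of $k$. The chain is complete with probability $1-o(1)$, so
\[
    \sum_{k\text{ even}}Q_k[\text{heavy}]\le18r+o(1)\le20r.
\]

The remaining classes are medium. Hence
\[
    \sum_{k=1}^Kp_k\ge\frac34\cdot80r-20r=\frac K4.
\]
Summing the inequalities of Proposition~\ref{prop:entropy} and using $\log\Lambda\ge9c$, we obtain
\[
    0\le B_K\le(K+1)c-\frac K4\cdot9c<0,
\]
a contradiction.
\end{proof}

\appendix

\section{Missing Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:influence}]
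The Efron--Stein decomposition~\cite[Section~8.3]{OD14} writes the indicator of $T$ as $\sum_{U\subseteq Z}e_U$. Each $e_U$ depends only on the coordinates in $U$, and has mean zero in each of them when the others are fixed. These functions are orthogonal, so
\[
    \sum_U\|e_U\|_2^2\le1
    \qquad\text{and}\qquad
    \sum_{U\ne\emptyset}\|e_U\|_2^2\le\frac14.
\]
Moreover, $p(O)=\sum_Ue_U(O)$, where $U$ ranges over the subsets of the indices of $O$.

For~(a), we have
\[
    \sum_\lambda\bigl(p(\{\lambda\})-p(\emptyset)\bigr)^2=n\sum_{\ell\in Z}\|e_{\{\ell\}}\|_2^2\le\frac n4.
\]
So at most $9n$ terms on the left are at least $1/36$.

For~(b), let $\theta\coloneqq\xi\,2^{-L}n^{-(L+1)/2}$. Call an index exceptional if it belongs to some $U$ with $|U|\le L+1$ and $\|e_U\|_2>\theta$. There are at most $H\coloneqq(L+1)/\theta^2$ exceptional indices.

Let $\ell$ be any other index. The difference $p(O+(\ell,i))-p(O)$ is a sum of at most $2^L$ values of functions $e_U$ with $\ell\in U$ and $|U|\le L+1$. Each has absolute value at most $n^{|U|/2}\|e_U\|_2\le\xi\,2^{-L}$. Hence the difference is at most $\xi$ in absolute value.
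\end{proof}

\end{document}
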